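\documentclass[aps,prc,11pt,tightenlines,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}

\begin{document}

\title{\boldmath States of $\rho D^*\bar D^*$ with $J=3$ beyond the Fixed Center Approximation: mass bounds and an exotic $3^{-+}$ state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytic bounds on the exact three body energies of the $\rho D^*\bar D^*$ system with total spin 3. The mesons interact through local potentials which reproduce the $D_2^*(2460)$ and the tensor $D^*\bar D^*$ states used in the earlier fixed center calculation. For a broad class of potentials with the isospin structure of $\rho$ exchange, and for relativistic or nonrelativistic kinetic energies, we prove that there is an $I=0$ state below 4048 MeV and an $I=1$ state below 4372 MeV. We also prove that the lowest $I=1$ state has the exotic quantum numbers $J^{PC}=3^{-+}$. For a nonrelativistic potential with range matched to the cutoff of the earlier work, this state lies between 4267 and 4372 MeV. For the same potential the $3^{--}$ channel $\rho X(3915)$, where a state at 4340 MeV had been predicted, has no state below 4412 MeV, and the predicted $I=1$ state at 4200 MeV is excluded too. We show that rescatterings which change the isospin of the cluster, omitted before, reverse the sign of the extra binding in the $\rho X(3915)$ channel.
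\end{abstract}

\maketitle

\section{Introduction}

If some hadrons are molecules of two mesons, the same forces may bind three, and many such systems have been examined \cite{rev1,rev2}. The Faddeev equations \cite{Faddeev} are often simplified for this purpose with the fixed center approximation (FCA), where two particles form a frozen cluster. This was done, for example, for multi-$\rho$ states \cite{Roca} and $D^*$ multi-$\rho$ states \cite{Xiao}. Another approach fits local potentials to the two body poles and solves the Schr\"odinger equation variationally, as in the studies of $DDK$ \cite{DDK} and, recently, $DD^*\bar K^*$ \cite{Chen}. The FCA has no error estimate. A variational calculation bounds the mass only from above, and so cannot by itself exclude a state.

The $\rho D^*\bar D^*$ system with $J=3$ was studied in the FCA by Bayar, Ren and Oset \cite{BRO}. Their input was the hidden gauge interaction, which generates the $D_2^*(2460)$ from $\rho D^*$ \cite{rhoD} and a tensor state, identified with the $X(3915)$, from $D^*\bar D^*$ \cite{DD}. Their main result is an $I=1$ state at 4338 MeV in $\rho X(3915)$ scattering. With a $\rho D^*$ cluster they also found, with reservations, an $I=1$ state at 4195 MeV and an $I=0$ state near 4000 MeV, whose large binding was left unexplained. The method was carried over to $\rho B^*\bar B^*$ in Ref.~\cite{rhoBB}. In a different picture, Zhu, Liu and Yao \cite{Zhu} considered $3^{-+}$ molecules of $D^*\bar D_2^*$ with $\pi$ and $\sigma$ exchange. They found the isoscalar channel the most attractive, with binding that depends strongly on the cutoff. To our knowledge the $\rho D^*\bar D^*$ problem has not been treated beyond the FCA.

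In the present paper we let all three particles move, keep all isospin couplings and separate the two $G$ parities. We obtain upper bounds which prove that states exist, an exact ordering of the levels, and lower bounds which exclude states. These are exact statements about the Hamiltonian defined below, and all numbers are evaluated from closed formulas.

\section{Formalism}

We label $D^*$, $\bar D^*$ and $\rho$ by 1, 2 and 3, with masses $M$, $M$ and $m$. We write $\vec R=\vec x_2-\vec x_1$ and $\vec r_i=\vec x_3-\vec x_i$. With total spin 3 every pair has spin 2, so the spin drops out for central forces. We take total orbital angular momentum $L=0$, which gives $J^P=3^-$. The wave function then depends only on $r_1$, $r_2$ and $R$, and all partial waves of the pairs are included. In the rest frame, with the rest masses subtracted,
\begin{equation}
H=H_0-v_1A_1-v_2A_2,\qquad H_0=K_1+K_2+K_3-u(R),
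\label{H}
\end{equation}
where $v_i=v(r_i)$, and $K_i$ is either $p_i^2/2m_i$ or $\sqrt{p_i^2+m_i^2}-m_i$. The operator $A_i$ equals 1 when the pair $(i,3)$ has isospin $1/2$, and $-\eta\le0$ when it has isospin $3/2$. The dominant $\rho$ exchange gives $\eta=1/2$, and the full kernel at threshold gives $\eta=14/23.5\simeq0.6$ (Table 1 of Ref.~\cite{rhoD}). The tensor $D^*\bar D^*$ poles of Ref.~\cite{DD} are at 3922 MeV for isospin 0 and 3919 MeV for isospin 1, so we take $u$ independent of isospin. This is relaxed in Sec.~\ref{results}.

The functions $v$ and $u$ are positive, bounded and continuous, and decrease monotonically to zero. We call $\phi$ and $f$ the normalized ground states of $\rho D^*$ in $-v$ and of $D^*\bar D^*$ in $-u$. Their binding energies are $B$ and $B_X<B$. Both functions are positive and radially decreasing, by the rearrangement inequalities \cite{LL}. The continuum of $H$ for $I=0,1$ starts at $-B$, the $D_2^*\bar D^*$ threshold, and the spectrum below it consists of bound states (the HVZ theorem \cite{RS,LSV}). Where stated, we also assume that the potential falls at least as fast as the wave function,
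\begin{equation}
v(r)/\phi(r)\ \text{is nonincreasing}.
\label{shape}
\end{equation}

A $D^*\bar D^*$ pair with spin 2, orbital angular momentum $l$ and isospin $I_{12}$ has $G=(-1)^{l+I_{12}}$, and the $\rho$ has $G=+$. Hence $G=(-1)^{I_{12}}\Pi$, where $\Pi$ exchanges $\vec x_1$ and $\vec x_2$. The sectors $I^G=0^-$ and $1^+$ have $J^{PC}=3^{--}$. The sectors $0^+$ and $1^-$ have $3^{-+}$, which is impossible for $q\bar q$. The $s$-wave $\rho X(3915)$ channel of Ref.~\cite{BRO} belongs to $1^+$. We denote the bottom of the spectrum in each sector by $E(I^G)$.

For $I=0$ we have $I_{12}=1$ and $A_1=A_2=1$. For $I=1$ we use the basis $|1\rangle,|0\rangle$ of $I_{12}$, with Pauli matrices $\sigma_x,\sigma_z$. The states in which the pair $(i,3)$ has isospin $1/2$ are
\begin{equation}
\chi_{1,2}=\sqrt{\tfrac23}\,|1\rangle\pm\sqrt{\tfrac13}\,|0\rangle,\qquad \langle\chi_1|\chi_2\rangle=\tfrac13 ,
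\end{equation}
so that $G=-\Pi\sigma_z$ and
\begin{equation}
A_{1,2}=(1+\eta)|\chi_{1,2}\rangle\langle\chi_{1,2}|-\eta
=\frac{1-\eta}{2}+(1+\eta)\Big(\frac{\sigma_z}{6}\pm\frac{\sqrt2\,\sigma_x}{3}\Big).
\label{A}
\end{equation}

First we order the levels. Whenever an $I=1$ bound state exists,
\begin{equation}
E(0^-)<E(1^-)<E(1^+).
\label{order}
\end{equation}
To see this, use the basis $|\pm\rangle=(|1\rangle\pm|0\rangle)/\sqrt2$, in which $\sigma_x$ is diagonal. The off-diagonal element of $H$ is $-(1+\eta)(v_1+v_2)/6$, which is negative everywhere. The free imaginary time propagator is positive for both choices of $K_i$. The Perron--Frobenius theorem (Sec.~XIII.12 of Ref.~\cite{RS}) then says that the $I=1$ ground state is unique and has positive components $\psi_+$ and $\psi_-$. Rotations and the operator $\Pi\sigma_z$ preserve this positivity, so the state has $L=0$ and $G=-$. This is the second inequality. The first holds because $v_1(1-A_1)+v_2(1-A_2)$ is positive definite, and because the $I=0$ ground state is positive and hence has $G=-$.

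Next we derive upper bounds. The relativistic kinetic energy has the representation $KF=-\int d^3h\,j(h)\,\delta F$, where $\delta F=F(\vec x+\vec h)-F(\vec x)$ and $j>0$ is radial (Theorem 7.12 of Ref.~\cite{LL}). For real functions $F$ and $W$ it gives
\begin{equation}
K(FW)=F\,KW+W\,KF-\Gamma(F,W),\qquad \Gamma(F,W)=\int d^3h\,j\,\delta F\,\delta W .
\label{leibniz}
\end{equation}
Symmetrizing in $\vec x$ and $\vec x+\vec h$ we find
\begin{align}
\int d^3x\,\Gamma(F,W)&=2\me{F}{K}{W},\label{G1}\\
\int d^3x\,F\,\Gamma(F,W)&=\me{F^2}{K}{W},\label{G2}\\
\int d^3x\,FW\,\Gamma(F,W)&\ge\tfrac12\me{F^2}{K}{W^2}.\label{G3}
\end{align}
In the last line the symmetrized integrand is $\tfrac14 j\,[\delta(F^2)\delta(W^2)+(\delta F\delta W)^2]$. In the nonrelativistic case $\Gamma=\nabla F\cdot\nabla W/m_i$, and Eqs.~(\ref{G1})--(\ref{G3}) hold as equalities. If $F$ and $W$ are both radially decreasing, then $\Gamma\ge0$ and hence $\me{F}{K}{W}\ge0$. We also use that the convolution of positive, radially decreasing functions is radially decreasing.

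For $I=0$ we take $\Psi=f\phi_1\phi_2$, with $\phi_i=\phi(r_i)$. This type of bound goes back to Bruch and Sawada \cite{BS}, who treated identical nonrelativistic bosons. Equation (\ref{leibniz}) and the two body equations give
\begin{equation}
(H+2B+B_X)\Psi=-\phi_2\Gamma_1(f,\phi_1)-\phi_1\Gamma_2(f,\phi_2)-f\,\Gamma_3(\phi_1,\phi_2),
\end{equation}
where $\Gamma_i$ acts on $\vec x_i$. By Eq.~(\ref{G3}) the scalar product with $\Psi$ is at most $-\frac12\sum_i\me{f^2}{K_i}{\phi^2*\phi^2}\le0$. Therefore
\begin{equation}
E(0^-)\le-2B-B_X .
\label{up0}
\end{equation}

For $I^G=1^-$ we take the molecular orbital $\Psi=f(\phi_1\chi_1+\phi_2\chi_2)$, for which $\langle\Psi|\Psi\rangle\ge2$. Since $\me{\chi_1}{A_2}{\chi_1}=(1-8\eta)/9$ and $\me{\chi_2}{A_2}{\chi_1}=1/3$,
\begin{align}
\tfrac12\me{\Psi}{H+B+B_X}{\Psi}={}&-\int f\phi_1\Gamma_1(f,\phi_1)-\frac13\int f\phi_2\Gamma_1(f,\phi_1)\nonumber\\
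&+\frac13\int f^2v_2\phi_1(\phi_1-\phi_2)+\frac{4(2\eta-1)}{9}\int f^2v_2\phi_1^2 .
\end{align}
The first integral vanishes in the nonrelativistic case. In the relativistic case it equals $\int d^3h\,j\,(\int f\delta f)(\int\phi\,\delta\phi)\ge0$, since neither bracket is positive by the Schwarz inequality. In the second we integrate over $\vec x_3$ and use Eq.~(\ref{G2}), which gives $\me{f^2}{K_1}{\phi*\phi}\ge0$. The third, symmetrized in 1 and 2, is
\begin{equation}
\frac12\int f^2\phi_1\phi_2\Big(\frac{v_2}{\phi_2}-\frac{v_1}{\phi_1}\Big)(\phi_1-\phi_2)\le0
\label{third}
\end{equation}
if condition (\ref{shape}) holds. The fourth is at most $\bar v=\me{\phi}{v}{\phi}$, because $v*\phi^2$ is largest at the origin. Thus, under condition (\ref{shape}),
\begin{equation}
E(1^-)\le-B-B_X+\tfrac49\max(2\eta-1,0)\,\bar v .
\label{up1}
\end{equation}

We turn now to lower bounds, for $\eta\ge1/2$. Since $H$ increases with $\eta$, it is enough to take $\eta=1/2$, where $A_{1,2}=(1+\sigma_z)/4\pm\sigma_x/\sqrt2$. Let ${\cal E}(x,x')$ be the bottom of the spectrum of the single channel operator $H_0-xv_1+x'v_2$. The isospin can be eliminated by means of the two inequalities
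\begin{align}
E(1^\pm)&\ge{\cal E}(x_*,0),\qquad x_*=\frac{2}{2\sqrt2-1}\simeq1.09384,\label{red1}\\
E(1^+)&\ge\min\{{\cal E}(1,1),\,E(0^+)\}.\label{red2}
\end{align}
For the first, note that
\begin{equation}
x_*|+\rangle\langle+|-A_1=\frac12\begin{pmatrix}x_*-1&x_*-\sqrt2\\ x_*-\sqrt2&x_*\end{pmatrix}
\end{equation}
has zero determinant and positive trace. Hence $A_{1,2}\le x_*|\pm\rangle\langle\pm|$, and $H$ is bounded below by the direct sum of $H_0-x_*v_1$ and $H_0-x_*v_2$. For the second, write a real state with $G=+$ as $\Psi=a|1\rangle+b|0\rangle$, with $a$ odd and $b$ even under $\Pi$, and put $\xi=b+a/\sqrt2$. Then for every $E$
\begin{equation}
\me{\Psi}{H-E}{\Psi}=\me{\xi}{H_0-v_1+v_2-E}{\xi}+\tfrac12\me{a}{H_0-v_1-v_2-E}{a}.
\label{identity}
\end{equation}
Indeed, both sides are equal to
\[
\me{a}{H_0-E}{a}+\me{b}{H_0-E}{b}-\tfrac12\me{a}{v_1+v_2}{a}-\sqrt2\,\me{a}{v_1-v_2}{b}.
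\]
The last term of Eq.~(\ref{identity}) contains the Hamiltonian of the $0^+$ sector, so Eq.~(\ref{red2}) follows.

It remains to bound $E(0^+)$, ${\cal E}(x_*,0)$ and ${\cal E}(1,1)$. From here on the kinematics is nonrelativistic. We define
\begin{equation}
\mu=\frac{Mm}{M+m},\qquad \alpha=\frac{\mu}{M},\qquad \beta=\frac{1}{1-\alpha/2},\qquad \epsilon=\frac{2\alpha}{\beta}.
\end{equation}
The total kinetic energy can be written as
\begin{equation}
K=\frac{p^2}{2\beta\mu}+\frac{P^2}{M}=\frac{(\vec p+\alpha\vec q\,)^2+\epsilon q^2}{2\mu}.
\label{kin}
\end{equation}
In the first form $\vec p,\vec P$ are conjugate to the Jacobi coordinates $\vec y=(\vec r_1+\vec r_2)/2$ and $\vec R$. In the second $\vec p,\vec q$ are conjugate to $\vec r_1$ and $\vec R$.

In the $0^+$ sector only odd $l$ occur. Suppose that $u\le\kappa P^2/M$ in these waves, with $\kappa<1$. Then $H_0\ge\tilde K=p^2/2\beta\mu+(1-\kappa)P^2/M$. On a function of $\vec r_i$ alone, $\tilde K$ acts as $-(1-\alpha\kappa/2)\nabla^2/2\mu$. Let $\tilde\phi$ be the two body ground state in $-v$ with this kinetic energy, and $\tilde B$ its binding energy. If $v/\tilde\phi$ is nonincreasing, then
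\begin{equation}
E(0^+)\ge-\tilde B .
\label{odd}
\end{equation}
We prove this with Barta's method \cite{Barta}. In the region $r_1<r_2$ the function $\Phi=\tilde\phi_1-\tilde\phi_2$ is positive and
\begin{equation}
(\tilde K+\tilde B-v_1-v_2)\Phi=v_1\tilde\phi_2-v_2\tilde\phi_1\ge0 .
\end{equation}
An odd function $a$ with $L=0$ vanishes on the boundary $r_1=r_2$, and by density we may take it to vanish near the boundary. Writing $a=\Phi F$ and integrating by parts, we find that $\me{a}{\tilde K+\tilde B-v_1-v_2}{a}$ equals
\begin{equation}
2\int_{r_1<r_2}\Big\{\Phi^2\Big[\frac{|\nabla_yF|^2}{2\beta\mu}+\frac{1-\kappa}{M}|\nabla_RF|^2\Big]+F^2\Phi\,(v_1\tilde\phi_2-v_2\tilde\phi_1)\Big\}\ge0 .
\end{equation}

To make the lower bounds explicit we choose P\"oschl--Teller potentials of range $r_0$,
\begin{equation}
v=\frac{g}{2\mu r_0^2}\sech^2\frac{r}{r_0},\qquad u=\frac{g_u}{Mr_0^2}\sech^2\frac{R}{r_0},
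\label{PT}
\end{equation}
measure lengths in units of $r_0$, and put $e_0=1/(2\mu r_0^2)$. For any real $\nu$ let $\varphi_\nu=\tanh r\,\sech^\nu r/r$ and $c_\nu=-\varphi_\nu'/\varphi_\nu=\nu\tanh r+1/r-2/\sinh2r$. Then
\begin{equation}
-\frac{\nabla^2\varphi_\nu}{\varphi_\nu}=\nabla\cdot(c_\nu\hat r)-c_\nu^2=(\nu+1)(\nu+2)\sech^2r-\nu^2 .
\label{riccati}
\end{equation}
The ground state for coupling $g>2$ thus has $\nu=N(g)\equiv\sqrt{g+1/4}-3/2$. With $n=N(g)$ we have $B=e_0n^2$ and $B_X=2\alpha e_0N^2(g_u)$, and the Feynman--Hellmann theorem gives $\bar v=2ng\,e_0/(2n+3)$. The inequalities $3z\le3\sinh z\le z(2+\cosh z)$ hold term by term in the power series. With $z=2r$ they give
\begin{equation}
0\le c_\nu(r)\le(\nu+\tfrac23)\tanh r\qquad(\nu\ge0).
\label{cbound}
\end{equation}
Since $-v'/v=2\tanh r$, the ratio $v/\varphi_\nu$ is nonincreasing for $0\le\nu\le4/3$.

For $l\ge1$ the centrifugal term is at least $2/\sinh^2R$. The operator $-d^2/dR^2+2/\sinh^2R-6\sech^2R$ annihilates the positive function $\tanh^2R$, and is therefore nonnegative. We can thus take $\kappa=g_u/6$. Equation (\ref{odd}) becomes
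\begin{equation}
E(0^+)\ge-e_0\Big(1-\frac{\alpha g_u}{12}\Big)\tilde n^2,\qquad \tilde n=N\Big(\frac{g}{1-\alpha g_u/12}\Big),
\label{low0p}
\end{equation}
provided that $g_u<6$ and $\tilde n\le4/3$.

For ${\cal E}(x_*,0)$ we use the second form of Eq.~(\ref{kin}). We group its first term with $-x_*v_1$ and its second with $-u$. As $\vec p+\alpha\vec q$ is conjugate to $\vec r_1$, each group is a two body Hamiltonian, and Eq.~(\ref{red1}) gives
\begin{equation}
E(1^\pm)\ge-e_0\big[N^2(x_*g)+\epsilon N^2(\beta g_u)\big].
\label{low1}
\end{equation}

For ${\cal E}(1,1)$ we must keep the repulsion $v_2$. Write $\vec r=\vec r_1$ and $\vec D=\nabla_r+\alpha\nabla_R$. For real vector fields $\vec X$ and $\vec Y$, the positivity of $\int(|\vec D\xi+\vec X\xi|^2+\epsilon|\nabla_R\xi+\vec Y\xi|^2)$ implies
\begin{equation}
K/e_0\ge\vec D\cdot\vec X-X^2+\epsilon\,(\nabla_R\cdot\vec Y-Y^2).
\end{equation}
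With $t=\tanh r$, $\tau=\tanh R$, $\theta=k\sech^2R$ and positive constants $k,s$, we choose
\begin{equation}
\vec X=c_{n-\theta}(r)\,\hat r,\qquad \vec Y=c_s(R)\,\hat R+\frac{\alpha}{\epsilon}\,\theta t\,\hat r .
\end{equation}
The terms with $\nabla_R\theta$ cancel. Using Eq.~(\ref{riccati}) and $1+\alpha^2/\epsilon=\beta$ we obtain
\begin{equation}
(H_0-v_1+v_2)/e_0\ge-n^2-\epsilon s^2+(\Lambda-\Delta)\sech^2R,
\end{equation}
where $\Delta=\epsilon[\beta g_u-(s+1)(s+2)]$ and
\begin{equation}
\Lambda=k[(2n+3)t^2-3]-\beta k^2t^2(1-\tau^2)-2\alpha k\,t\,c_s(R)\,\hat r\cdot\hat R+g\,\frac{\sech^2r_2}{\sech^2R}.
\end{equation}
Put $w=t\tau$ and $C=\alpha(s+2/3)$, and take $k\le g/(2n+3)$. There are two cases.

If $\hat r\cdot\hat R\ge0$, then $r_2^2\le r^2+R^2$. Since $\ln\cosh\sqrt z$ is concave and vanishes at $z=0$, we have $\cosh r_2\le\cosh r\cosh R$. With Eq.~(\ref{cbound}),
\begin{align}
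\Lambda&\ge2nk+[g-(2n+3)k](1-t^2)-\beta k^2t^2+\beta k^2w^2-2kCw\nonumber\\
&\ge2nk-\beta k^2-C^2/\beta\equiv\Lambda_1 .
\end{align}

If $\hat r\cdot\hat R<0$, we drop the third term of $\Lambda$ and use $\cosh r_2\le\cosh(r+R)=(1+w)\cosh r\cosh R$. Then
\begin{equation}
\Lambda\ge k[(2n+3)t^2-3]-\beta k^2(t^2-w^2)+g\,\frac{1-t^2}{(1+w)^2}.
\end{equation}
At fixed $w$ this is linear in $t^2\in[w^2,1]$, so it suffices to look at the ends. At $t=1$ it exceeds $\Lambda_1$. At $t=w$ we use the tangent bound $(1-w)/(1+w)\ge0.68-0.72w$ and minimize the resulting quadratic in $w$. The minimum is
\begin{equation}
\Lambda_2=0.68g-3k-\frac{(0.36g)^2}{(2n+3)k}.
\end{equation}
Combining the two cases,
\begin{equation}
{\cal E}(1,1)\ge-B-\epsilon e_0s^2\qquad\text{if}\quad\Delta\le\min(\Lambda_1,\Lambda_2).
\label{lowrep}
\end{equation}

Finally we bracket the $0^-$ level for the same potentials. We use the optimized Hall--Post decomposition \cite{HP}. The momenta $\vec\pi_{1,2}=(1-z/2)\vec p\pm z\vec P$ are conjugate to $\vec r_{1,2}$, and $K=(\pi_1^2+\pi_2^2)/(2\mu d_1)+P^2/(Md_2)$, with $d_1=2\beta(1-z/2)^2$ and $1/d_2=1-z^2/(\alpha d_1)>0$. Bounding each pair by its ground state,
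\begin{equation}
E(0^-)\ge-2e_0\big[N^2(d_1g)/d_1+\alpha N^2(d_2g_u)/d_2\big].
\label{low0}
\end{equation}
In the other direction, the tangent to $\ln\cosh\sqrt z$ at $z=0.64$ shows that $\sech^2r\ge0.95\,e^{-5r^2/6}$. The trial function $\exp[-y^2/(4b_y)-R^2/(4b_R)]$ then gives
\begin{equation}
\frac{E(0^-)}{e_0}\le\frac{3}{4\beta b_y}+\frac{3\alpha}{2b_R}-\frac{1.9\,g}{[1+\frac53(b_y+b_R/4)]^{3/2}}-\frac{1.9\,\alpha g_u}{(1+\frac53b_R)^{3/2}} .
\label{gauss}
\end{equation}

\section{Results}\label{results}

We take $M=2008.5$ MeV, $m=775.5$ MeV, $m_{D_2^*}=2460$ MeV and $m_X=3920$ MeV. Then $B=324$ MeV, $B_X=97$ MeV, and the $D_2^*\bar D^*$ threshold is at 4468.5 MeV. The masses of the states are ${\cal M}(I^G)=2M+m+E(I^G)$. Equations (\ref{up0}) and (\ref{up1}) read
\begin{align}
{\cal M}(0^-)&\le2m_{D_2^*}+m_X-2M-m=4047.5\ \text{MeV},\label{M0}\\
{\cal M}(1^-)&\le m_{D_2^*}+m_X-M=4371.5\ \text{MeV}.\label{M1}
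\end{align}
The first holds for every $\eta$, and the second for $\eta\le1/2$ under condition (\ref{shape}). Both contain only meson masses, and both hold with relativistic kinetic energies. Thus the two states exist, bound by at least 421 MeV and 97 MeV. By Eq.~(\ref{order}), the lightest isovector state is the exotic one, with $I^G(J^{PC})=1^-(3^{-+})$.

For the potentials of Eq.~(\ref{PT}) the only parameter left besides $\eta$ is $n=\gamma r_0$, where $\gamma=\sqrt{2\mu B}=602$ MeV. The cutoff of Ref.~\cite{BRO} is $k_{\max}=1200$ MeV $\simeq2\gamma$. A wave function proportional to $1/(p^2+\gamma^2)$ and cut at $2\gamma$ has $\langle p^2\rangle\simeq1.5\gamma^2$, while $\varphi_1$ has $1.4\gamma^2$. We therefore take $n=1$ as the central value and vary it by 15\%, refitting the depths to the same poles. Table~\ref{tab} gives the bounds, together with the intermediate quantities which show that all their conditions are met.

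\begin{table}[h]
\caption{Mass bounds in MeV, rounded outwards, for the potentials of Eq.~(\ref{PT}). We use $\alpha=0.278556$, $\beta=1.161815$, $\epsilon=0.479519$ and $k=0.6$. The lower bounds hold for all $\eta\ge1/2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llccc}
 & Eq. & $n=0.85$ & $n=1$ & $n=1.15$\\ \hline
$r_0$ (fm) & & 0.28 & 0.33 & 0.38\\
$e_0$ (MeV) & & 448.44 & 324 & 244.99\\
$g$ & (\ref{PT}) & 5.2725 & 6 & 6.7725\\
$g_u$ & (\ref{PT}) & 4.2576 & 4.7366 & 5.2398\\
$\tilde n$ & (\ref{low0p}) & 0.9700 & 1.1441 & 1.3214\\
$N(x_*g)$ & (\ref{low1}) & 0.9530 & 1.1102 & 1.2673\\
$N(\beta g_u)$ & (\ref{low1}) & 0.7796 & 0.8986 & 1.0175\\
$s$ & (\ref{lowrep}) & 0.54 & 0.60 & 0.65\\
$\Delta$ & (\ref{lowrep}) & 0.496 & 0.644 & 0.822\\
$\Lambda_1$ & (\ref{lowrep}) & 0.505 & 0.675 & 0.846\\
$\Lambda_2$ & (\ref{lowrep}) & 0.508 & 0.725 & 0.936\\ \hline
$1^-(3^{-+})$, lower bound & (\ref{low1}) & 4254 & 4267 & 4277\\
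$1^-(3^{-+})$, upper bound for $\eta=0.5$ & (\ref{up1}) & 4372 & 4372 & 4372\\
$1^-(3^{-+})$, upper bound for $\eta=0.6$ & (\ref{up1}) & 4448 & 4441 & 4436\\
$0^+(3^{-+})$, lower bound & (\ref{low0p}) & 4412 & 4415 & 4416\\
$1^+(3^{--})$, lower bound & (\ref{red2}), (\ref{low0p}), (\ref{lowrep}) & 4405 & 4412 & 4416
\end{tabular}
\end{ruledtabular}
\end{table}

For the central range and $\eta=1/2$ we have
\begin{equation}
4267\ \text{MeV}<{\cal M}(1^-)<4372\ \text{MeV},\qquad {\cal M}(1^+)>4412\ \text{MeV}.
\end{equation}
For all three ranges the lower bound in the $\rho X(3915)$ channel exceeds the FCA value of 4338 MeV by more than 65 MeV. No $I=1$ state of either $G$ parity comes within 55 MeV of the FCA value of 4195 MeV. The exotic state remains bound for $\eta=0.6$, and by Eq.~(\ref{order}) it is still the lightest isovector. Our bounds leave open whether shallow $G=+$ states exist just below the $D_2^*\bar D^*$ threshold.

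The difference in the $\rho X(3915)$ channel is not a recoil effect. Let $M\to\infty$ with the centers fixed at a distance $R$, take $\eta=1/2$, and consider any potential obeying condition (\ref{shape}). Equation (\ref{third}) holds at each $R$, and shows that the $\rho$ is bound by at least $B$ for $G=-$. Equations (\ref{identity}) and (\ref{odd}), now with $H_0=p^2/2m$ and $\tilde\phi=\phi$, show that it is bound by at most $B$ for $G=+$. The second center therefore never adds binding in the $\rho X(3915)$ channel, whereas a gain of 40 MeV was reported in Ref.~\cite{BRO}.

The cause can be seen with the amplitudes of Ref.~\cite{BRO} themselves. Let $t_a$ and $t_r$ be the $\rho D^*$ amplitudes for isospin $1/2$ and $3/2$, in the normalization of that work, and $G_0$ the propagator of the $\rho$ in the cluster. The FCA equations are $T_1=t_1+t_1G_0T_2$ and $T_2=t_2+t_2G_0T_1$. In Ref.~\cite{BRO} each $t_i$ is replaced by its average $\bar t=(t_a+2t_r)/3$ in the state $I_{12}=0$, which gives $T_1+T_2=2\bar t/(1-\bar tG_0)$. This leaves out the intermediate states with $I_{12}=1$, although the two clusters are nearly degenerate in the input. The analogous charge exchange terms are known to matter in $K^-d$ scattering \cite{Kamalov}. To restore them we keep the matrices $t_i=t_r+(t_a-t_r)|\chi_i\rangle\langle\chi_i|$, with the same $G_0$ for both clusters. Since $t_2=\sigma_zt_1\sigma_z$, the amplitude for $G=\pm$ is twice the diagonal element of $(t_1^{-1}\pm G_0\sigma_z)^{-1}$ in the state $|0\rangle$ or $|1\rangle$, respectively:
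\begin{equation}
T_\pm=\frac{t_a+t_r\mp(t_a-t_r)/3+2t_at_rG_0}{1\pm(t_a-t_r)G_0/3-t_at_rG_0^2}.
\end{equation}
The pole conditions in the $\rho X(3915)$ channel are then
\begin{equation}
\frac1{t_a}=\frac{G_0}{3-2t_rG_0}\quad\text{(averaged)},\qquad
\frac1{t_a}=-\frac{G_0(1-3t_rG_0)}{3-t_rG_0}\quad\text{(complete)}.
\end{equation}
If widths are neglected, with $G_0<0$ below threshold and $t_r\ge0$ for the repulsive channel, the first expression is negative and the second positive. Near the $D_2^*$ pole $1/t_a$ is negative below the pole and positive above it. The averaged equations therefore give extra binding where the complete ones give less. For $t_r=0$ the averaged denominator is exactly that of $T_-$. This suggests why the value of 4338 MeV falls inside our window for the state of opposite $G$ parity.

The isovector $D^*\bar D^*$ attraction is uncertain, and a later study placed its pole near 4000 MeV \cite{Aceti}. Weakening $u$ in either isospin only raises $H$, so all our lower bounds remain valid. The upper bounds hold with the weaker of the two potentials in place of $u$. For a pole at 4000 MeV, Eqs.~(\ref{M0}) and (\ref{M1}) become 4127.5 MeV and 4451.5 MeV. For $\eta\le1/2$ the exotic state is thus bound as long as the isovector pair is bound at all, although the ordering of the two isovector levels is then no longer guaranteed.

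For $I=0$, Eq.~(\ref{M0}) accounts for the large binding noted in Ref.~\cite{BRO}. The $\rho$ has isospin $1/2$ with both heavy mesons at once, and so gains at least $B$ from each. For $n=1$, Eq.~(\ref{low0}) with $z=0.44$ and Eq.~(\ref{gauss}) with $b_y=0.27$, $b_R=0.30$ give
\begin{equation}
3589\ \text{MeV}<{\cal M}(0^-)<3708\ \text{MeV}.
\end{equation}
We do not offer this interval as a physical prediction. The total binding exceeds the $\rho$ mass, and the state would lie below the $\psi_3(3842)$ \cite{LHCb}, the lightest known state with hidden charm assigned to $3^{--}$. It suggests either that energy independent pair forces fail in so compact a configuration, or that the $D_2^*(2460)$ is not mainly a $\rho D^*$ molecule.

\section{Conclusions}

We have bounded the exact energies of a three body Hamiltonian for $\rho D^*\bar D^*$ with $J=3$, built on the two body poles of the FCA calculation of Ref.~\cite{BRO}. For monotonic potentials obeying condition (\ref{shape}), with the isospin structure of $\rho$ exchange, there is an isoscalar $3^{--}$ state below 4048 MeV and an isovector state below 4372 MeV, and the lightest isovector is an exotic $3^{-+}$. For the explicit potentials considered, this state is above 4254 MeV and the $\rho X(3915)$ channel has no state below 4405 MeV. The isovector state near 4.3 GeV therefore has the opposite $C$ parity to the channel in which it was predicted.

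Our potentials share the poles of the hidden gauge amplitudes, but not their energy dependence or off-shell behavior. The numerical lower bounds use nonrelativistic kinematics and the shape of Eq.~(\ref{PT}). Decay channels and three body forces are absent, and we have not computed widths. A repulsive three body force would leave the lower bounds intact but weaken the upper ones.

The change of $G$ parity affects where one should search. A $1^+(3^{--})$ state would appear in $J/\psi\,\pi$ or $h_c\pi$, and both channels are forbidden for $1^-(3^{-+})$. The exotic state can decay to $J/\psi\,\rho$ in $p$-wave and to $\chi_{c1,2}\,\pi$ in $d$-wave, as listed in Ref.~\cite{Zhu}. A partial wave analysis of these channels between 4.25 and 4.45 GeV would test the molecular picture of the tensor mesons on which the prediction rests.

\end{document}
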